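# A short proof of the classification of cubic vertex-transitive tricirculants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potočnik and Toledo classified the connected cubic vertex-transitive graphs that have an automorphism with three vertex-orbits of equal length. Their proof uses computer enumerations of closed walks and, below order 54, the census of cubic vertex-transitive graphs. We give a short elementary proof that needs neither and treats all orders at once.

## 1. Introduction

Graphs are finite and simple, and *cubic* means connected and 3-regular. A *tricirculant* is a graph with an automorphism that has exactly three vertex-orbits, all of the same length greater than 1.

Cubic bicirculants, the analogous graphs with two orbits, were classified by Pisanski [2]. Kovács, Kutnar, Marušič and Wilson [1] found the four arc-transitive cubic tricirculants. Potočnik and Toledo [4] then determined all the vertex-transitive ones. For order at least 54 they compare computer-generated counts of closed walks of lengths 6, 7 and 8. The twenty smaller graphs are taken from the census [3].

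We prove their theorem in the following form. The graphs $\mathrm X(k)$ and $\mathrm Y(k)$ are given in Definition 4.

**Theorem 1.** *A cubic graph $\Gamma$ is a vertex-transitive tricirculant if and only if it has order $6k$, for a positive integer $k$, and one of the following holds:*

1. *$k$ is odd, and either $\Gamma\cong \mathrm X(k)$, or $k\ge3$ and $\Gamma\cong\mathrm Y(k)$;*
2. *$\Gamma$ is a Möbius ladder, or $k$ is odd and $\Gamma$ is a prism;*
3. *$\Gamma$ is the truncated tetrahedron or Tutte's 8-cage.*

This contains the main theorem of [4]; its twenty small graphs are recovered in Section 3. The list with just two sporadic graphs also appears in [5], as part of a more general classification.

The proof starts from the observation that, apart from prisms and Möbius ladders, every cubic tricirculant has a reflection reversing a path of length 2. A vertex-transitive one is therefore 2-arc-transitive or has an invariant perfect matching. In Type 1, which is the longest case in [4], a parity argument excludes the first alternative. Under the second, following a single 8-cycle from two different starting vertices determines the parameters. These two arguments replace the tables of [4].

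The four normal forms and the notation are those of [4]. Our odd-cycle argument for Type 2 merges two lemmas of that paper. Our treatment of Type 4 uses its idea of carrying the reflection over to another edge. Dividing cases by the local action of a vertex-stabiliser is standard; see [3]. We use no result of [1]–[5]. The only theorem we quote is the uniqueness and vertex-transitivity of the 8-cage [6], which identifies one explicitly given graph.

## 2. Diagrams

For a positive integer $k$ and $r,s\in\mathbb Z_{2k}$, we define four graphs on $U\cup V\cup W$, where
$$U=\{u_i\},\qquad V=\{v_i\},\qquad W=\{w_i\}\qquad(i\in\mathbb Z_{2k}).$$
Each has the edges $u_iv_i$ and $u_iw_i$ for all $i$. The other edges are as follows.

| Type | Graph | Other edges | Restrictions |
|---|---|---|---|
| 1 | $T_1(k,r,s)$ | $u_iu_{i+k},\ v_iw_{i+r},\ v_iw_{i+s}$ | $r\ne s$ |
| 2 | $T_2(k,r,s)$ | $w_iw_{i+k},\ u_iw_{i+r},\ v_iv_{i+s}$ | $r\neq0,\ s\notin\{0,k\}$ |
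| 3 | $T_3(k,r)$ | $u_iu_{i+k},\ v_iv_{i+k},\ w_iw_{i+k},\ v_iw_{i+r}$ | none |
| 4 | $T_4(k,r,s)$ | $u_iu_{i+k},\ w_iw_{i+r},\ v_iv_{i+s}$ | $r,s\notin\{0,k\}$ |

Equations between indices are read in $\mathbb Z_{2k}$. Let $\rho$ be the automorphism that adds 1 to every index, and put $z=\rho^k$.

**Lemma 2.** *Every cubic tricirculant is isomorphic to one of these graphs, with $k,r,s$ (in Type 3, $k,r$) generating $\mathbb Z_{2k}$.*

*Proof.* A cubic graph has even order, so the three orbits have length $2k$ for some $k$. For two distinct orbits, the number of neighbours that a vertex of one has in the other is symmetric in the two orbits. Of the three numbers so obtained, any two have sum at most 3, and by connectedness at most one is zero. We can therefore name the orbits so that the numbers for $UV$, $UW$, $VW$ are
$$(1,1,2),\quad(1,2,0),\quad(1,1,1)\quad\text{or}\quad(1,1,0).$$
Choose $u_0\in U$ and neighbours $v_0\in V$ and $w_0\in W$, and index each orbit along the given automorphism.

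If $x_i$ has exactly one neighbour in its own orbit, that neighbour is $x_{i+k}$. If it has two, they are $x_{i\pm j}$ with $j\notin\{0,k\}$. The four triples thus give Types 1 to 4, in this order. Finally, the indices of the vertices reachable from $u_0$ lie in $\langle k,r,s\rangle$. ∎

Multiplying $r$ and $s$ by the same unit of $\mathbb Z_{2k}$ gives an isomorphic graph. So does interchanging them in Types 1 and 4. The sign of $s$ in Type 2, and the signs of $r$ and $s$ in Type 4, are immaterial.

The table also shows that the following involution $\tau$ is an automorphism:
$$
\begin{array}{llll}
\text{Type 1:}& u_i\mapsto u_{-i},& v_i\mapsto w_{-i},& w_i\mapsto v_{-i};\\
\text{Type 2:}& u_i\mapsto u_{-i},& v_i\mapsto v_{-i},& w_i\mapsto w_{r-i};\\
\text{Type 4:}& u_i\mapsto u_{-i},& v_i\mapsto v_{-i},& w_i\mapsto w_{-i}.
\end{array}
$$

A *2-path* is a path of length 2. We call it *reversible* if some automorphism fixes its middle vertex and interchanges its ends. In each of the three types, $\tau$ reverses a 2-path.

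**Lemma 3.** *Let $\Gamma$ be a cubic vertex-transitive graph with a reversible 2-path, and let $G=\operatorname{Aut}(\Gamma)$. Then one of the following holds:*

* *(a) $G$ is transitive on 2-arcs, that is, on directed 2-paths;*
* *(b) the edge-set is partitioned into a $G$-invariant perfect matching $M$ and a 2-factor $F$, the group $G$ is transitive on the edges of $F$, and every reversible 2-path lies in $F$.*

*In both cases the reversible 2-paths form a single $G$-orbit.*

*Proof.* The group induced by a stabiliser $G_x$ on the neighbours of $x$ contains a transposition. If it is $S_3$, then (a) holds.

Otherwise it has order 2. Then $G$ has two orbits on arcs, of sizes $n$ and $2n$, where $n$ is the order of $\Gamma$. Reversing all arcs of an orbit gives an orbit of the same size, so both orbits are closed under reversal. Their underlying edge-sets are $M$ and $F$. Each vertex is the middle of exactly one reversible 2-path, namely the one in $F$. ∎

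**Definition 4** ([4]). For odd $k$, let $r^*$ be the even one of $(k+3)/2$ and $(k+3)/2+k$. Put $\mathrm X(k)=T_1(k,r^*,1)$ and, if $k\ge3$, put $\mathrm Y(k)=T_2(k,2,1)$.

Note that $r^*$ is the only even solution of $2r=k+3$ in $\mathbb Z_{2k}$. The next lemma will show that $\mathrm X(k)$ and $\mathrm Y(k)$ are vertex-transitive.

**Lemma 5.** *For each odd $k$ there is a cubic vertex-transitive tricirculant of order $6k$ and Type 1. If $k\ge 3$, there is also one of Type 2.*

*Proof.* Take the Cayley graph of $\mathbb Z_k\times S_3$ with connection set $\{\alpha,\alpha^{-1},\beta\}$. Here $\beta=(0,(1\,2))$, and $\alpha$ is either $(1,(1\,2\,3))$ or, for $k\ge3$, $(1,(1\,3))$. The subgroup $\langle\alpha,\beta\rangle$ projects onto both factors, which have no common non-trivial quotient. It is therefore the whole group, and the graph is connected.

The cyclic group $\mathbb Z_k\times\langle(1\,2)\rangle$ acts by left multiplication with three orbits of length $2k$. These correspond to the points $1,2,3$, and right multiplication permutes them in the natural way. The triple in the proof of Lemma 2 is thus $(1,1,2)$ for the first choice of $\alpha$ and $(1,2,0)$ for the second. ∎

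By Lemma 2, Theorem 1 follows from Theorems 6, 10, 13 and 14, which deal with the four types. In Sections 4–7 all graphs are connected, and $G$ denotes $\operatorname{Aut}(\Gamma)$.

## 3. Graphs of small order

Small graphs need no separate argument, and nothing in this section is used later. By Theorem 1, the cubic vertex-transitive tricirculants of order less than 54 are the following.

| Graphs | Values of $k$ | Number |
|---|---|---|
| Möbius ladders | $1,\dots,8$ | 8 |
| Prisms (the first is $\mathrm X(1)$) | $1,3,5,7$ | 4 |
| $\mathrm X(k)$ | $3,5,7$ | 3 |
| $\mathrm Y(k)$ | $3,5,7$ | 3 |
| Truncated tetrahedron | $2$ | 1 |
| Tutte's 8-cage | $5$ | 1 |

No two of them are isomorphic. For odd $k$, the Möbius ladder and $\mathrm Y(k)$ are bipartite, of girths 4 and 6 respectively. The prism and $\mathrm X(k)$ are not bipartite, and for $k\geq3$ only the prism has a 4-cycle. The two sporadic graphs differ from the others of their order in having a triangle and girth 8, respectively. These are therefore the twenty graphs listed by their census labels in [4].

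## 4. Type 1

**Theorem 6.** *A graph $T_1(k,r,s)$ is vertex-transitive if and only if either $k$ is odd and it is isomorphic to $\mathrm X(k)$, or it is the truncated tetrahedron.*

Let $\Gamma=T_1(k,r,s)$ be vertex-transitive. Since $\tau$ reverses $(v_0,u_0,w_0)$, Lemma 3 applies.

**Lemma 7.** *$\Gamma$ is not 2-arc-transitive.*

*Proof.* Suppose that it is. The path $(v_0,u_0,u_k)$ lies on no triangle, and $(v_0,u_0,w_0)$ lies on no 4-cycle. Hence $\Gamma$ has girth at least 5, and so
$$r,\ s,\ r-s\notin\{0,k\}.\tag{4.1}$$
Indeed, $r=0$ gives the triangle $(u_0,v_0,w_0)$ and $r=k$ gives the 4-cycle $(u_0,v_0,w_k,u_k)$, and likewise for $s$. Also $r\neq s$, and $r-s=k$ gives the 4-cycle $(v_0,w_r,v_k,w_s)$.

Some automorphism sends $(v_0,u_0,u_k)$ to $(w_0,u_0,v_0)$. After interchanging $r$ and $s$ if necessary, it sends
$$P=(v_0,u_0,u_k,v_k)\qquad\text{to}\qquad Q=(w_0,u_0,v_0,w_s).$$
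We obtain a contradiction by showing that $P$ lies on an even number of 8-cycles and $Q$ on an odd number.

The involution $z$ reverses $P$, so it permutes the 8-cycles through $P$. It acts on an invariant cycle as a reflection, and so reverses the edge opposite $u_0u_k$. The only edges reversed by $z$ lie within $U$. Hence there are exactly two invariant cycles,
$$(u_0,\ v_0,\ w_j,\ u_j,\ u_{j+k},\ w_{j+k},\ v_k,\ u_k),\qquad j\in\{r,s\}.$$
The others come in pairs, so the number of 8-cycles through $P$ is even.

An 8-cycle through $Q$ contains exactly one of the paths
$$Q_s=(v_{-s},w_0,u_0,v_0,w_s),\qquad Q_r=(v_{-r},w_0,u_0,v_0,w_s).$$

The involution $\tau$ reverses $Q_s$. On a $\tau$-invariant 8-cycle through $Q_s$, the vertex opposite $u_0$ would be fixed by $\tau$, and would therefore be $u_k$. The vertex between $w_s$ and $u_k$ could then only be $v_k$. This requires $s-k=r$, contrary to (4.1). So $Q_s$ lies on an even number of 8-cycles.

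The possible continuations of $Q_r$ by two vertices are:
$$
\begin{array}{lllll}
\text{beyond } w_s: &(u_s,u_{s+k}),&(u_s,v_s),&(v_{s-r},u_{s-r}),&(v_{s-r},w_{2s-r});\\
\text{beyond } v_{-r}: &(u_{-r},u_{k-r}),&(u_{-r},w_{-r}),&(w_{s-r},u_{s-r}),&(w_{s-r},v_{s-2r}).
\end{array}
$$
An 8-cycle through $Q_r$ uses one pair from each row, with equal second entries and distinct first entries. The equality $u_{s+k}=u_{k-r}$ would also make the first entries equal. By (4.1), the only other equality between second entries is the one at $u_{s-r}$, and it does give an 8-cycle. So $Q_r$ lies on exactly one 8-cycle, and $Q$ lies on an odd number. ∎

Thus Lemma 3(b) holds. Since $(v_i,u_i,w_i)$ is reversible, the edges $u_iv_i$ and $u_iw_i$ lie in $F$. After interchanging $r$ and $s$ if necessary, $M$ consists of the edges $u_iu_{i+k}$ and $v_iw_{i+s}$. Define two permutations of the vertices by
$$a:\ w_i\mapsto u_i\mapsto v_i\mapsto w_{i+r},\qquad\quad b:\ u_i\leftrightarrow u_{i+k},\quad v_i\leftrightarrow w_{i+s}.$$
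So $a$ moves one step along $F$, and $b$ moves along $M$. Every automorphism commutes with $b$, and $a^3=\rho^r$.

The element $r$ has odd order. Otherwise $z$ would be a power of $a^3$, and so would act as a half-turn on each cycle of $F$. The edge of $M$ at $u_0$ would then join opposite vertices of such a cycle. By vertex-transitivity the same would hold at $v_0$, whereas $b(v_0)\ne z(v_0)$.

**Lemma 8.** *If $r\neq0$, then $k$ is odd and $\Gamma\cong\mathrm X(k)$.*

*Proof.* An automorphism $g$ permutes the cycles of $F$. Hence there are signs $\varepsilon(x)=\pm1$, constant on each of these cycles, with $ga^jx=a^{j\varepsilon(x)}gx$ for every vertex $x$ and integer $j$. Since $b$ commutes with both $g$ and $a^3$,
$$a^{3\varepsilon(bx)}\,bgx=ga^3bx=bga^3x=a^{3\varepsilon(x)}\,bgx.$$
As $r$ is non-zero and has odd order, $a^6=\rho^{2r}$ fixes no vertex. So $\varepsilon(bx)=\varepsilon(x)$, and by connectedness $\varepsilon$ is constant.

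Choose $g$ with $g(u_0)=v_0$. The automorphism $\tau$ fixes $u_0$ and has sign $-1$. Replacing $g$ by $g\tau$ if necessary, we may assume that $g$ commutes with $a$ as well as $b$. Consequently, *every word in $a$ and $b$ has orbits of the same length through $u_0$ and through $v_0$.*

Applying $a,b,a,b,a^{-1},b,a^{-1},b$ in turn, starting at $u_0$ and at $v_0$, gives the walks
$$
\begin{aligned}
&u_0,\ v_0,\ w_s,\ u_s,\ u_{s+k},\ w_{s+k},\ v_k,\ u_k,\ u_0;\\
&v_0,\ w_r,\ v_{r-s},\ w_{2r-s},\ v_{2r-2s},\ u_{2r-2s},\ u_{2r-2s+k},\ w_{2r-2s+k},\ v_{2r-3s+k}.
\end{aligned}
$$
The first is closed, so the second is too, and $2r=3s+k$. With $t=r-s$, this gives
$$s=2t+k,\qquad r=3t+k.$$

Next consider the word "$a$, then $b$". It interchanges $U$ and $W$, so its orbit through $u_0$ has even length. It sends $v_i$ to $v_{i+t}$, so $t$ has even order. Hence $\langle t\rangle$ contains $k$, and therefore also $r$ and $s$. Thus $t$ is a unit.

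Now $r$ is even, because it has odd order, and so $k$ is odd. Then $s=2t+k$ is odd and coprime to $k$, and we may scale the indices so that $s=1$. Now $r$ is even and $2r=k+3$, that is, $r=r^*$. ∎

**Lemma 9.** *If $r=0$, then $\Gamma$ is $\mathrm X(1)$, $\mathrm X(3)$ or the truncated tetrahedron.*

*Proof.* Here $\gcd(k,s)=1$. If $k=1$, then $\Gamma=T_1(1,0,1)=\mathrm X(1)$. Let $k\ge2$, so that $2s\neq0$.

Contracting the triangles of $F$ gives the cubic circulant $\Lambda$ on $\mathbb Z_{2k}$ with connection set $\{k,s,-s\}$. The 2-paths of $\Lambda$ correspond to the edges of $F$, so $G$ is transitive on them. The path $(k,0,s)$ lies on a 4-cycle, and hence so does $(-s,0,s)$. Therefore $\{2s,s+k\}$ meets $\{-2s,k-s\}$, which gives $4s=0$ or $3s=k$.

It follows that $k=2$ or $k=3$, respectively, and in both cases $s$ is a unit. So $\Gamma$ is either $T_1(2,0,1)$, the truncation of $K_4$, or $T_1(3,0,1)=\mathrm X(3)$. ∎

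This proves necessity in Theorem 6. It also shows that the Type 1 graph of Lemma 5 is $\mathrm X(k)$, which is therefore vertex-transitive. So is the truncated tetrahedron $T_1(2,0,1)$, and the proof of Theorem 6 is complete.

## 5. Type 2

**Theorem 10.** *A graph $T_2(k,r,s)$ is vertex-transitive if and only if $k$ is odd, $k\geq3$, and it is isomorphic to $\mathrm Y(k)$.*

Let $\Gamma=T_2(k,r,s)$ be vertex-transitive. Call the edges $u_iv_i$ *spokes*. They are the only edges leaving $V$, so every cycle uses an even number of them.

**Lemma 11.** $r=\pm2s$.

*Proof.* If $r=k$, then $w_0$ lies on two triangles, while $v_0$ lies on at most one. So $r\neq k$, and $w_0$ lies on two distinct hexagons, namely
$$C=(w_0,u_0,w_r,w_{r+k},u_k,w_k)\qquad\text{and}\qquad\rho^{-r}(C).$$
Thus $v_0$ also lies on two hexagons. Moreover, $\tau$ reverses both $(w_0,u_0,w_r)$ and $(v_{-s},v_0,v_s)$. By Lemma 3, the latter path lies on a hexagon.

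Consider a path with both ends in $V$ and with a non-empty interior in $U\cup W$. Its length is at least 4. If the length is 4, the indices of its ends differ by $\pm r$. If it is 5, they differ by $k$ or $k\pm r$. Since $s\neq k$, a hexagon meeting $V$ is of one of three kinds:

1. it lies within $V$, and $s$ has order 6;
2. it has exactly two edges within $V$, these are consecutive, and $r=\pm2s$;
3. it has exactly one edge within $V$, and $r=k\pm s$.

Suppose that $r\ne\pm2s$. The hexagon through $(v_{-s},v_0,v_s)$ is then of the first kind, so $k=3s$. Any other hexagon through $v_0$ is of the third kind. Hence $r=3s\pm s=\mp2s$, a contradiction. ∎

Changing the sign of $s$ if necessary, we have $r=2s$. By connectedness, $\gcd(k,s)=1$.

**Lemma 12.** *Both $s$ and $k$ are odd.*

*Proof.* Give $u_i$ and $v_i$ the height $i\in\mathbb Z_{2k}$, and give $w_i$ the height $i-s$. Spokes preserve height, and edges within $W$ change it by $k$. All other edges, which we call *steps*, change it by $\pm s$.

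We claim that every odd cycle contains at least $k$ steps. Traverse such a cycle. Let $m$ be the number of its edges within $W$, and let $d$ be the number of steps adding $s$ minus the number subtracting $s$. Then $ds+mk=0$ in $\mathbb Z_{2k}$, and $d+m$ is odd. The first condition shows that $k$ divides $d$. If $d=0$, it also makes $m$ even, contrary to the second. So $|d|\geq k$, as claimed.

If $s$ is even, then $k$ is odd, $s$ has order $k$, and $V$ contains a $k$-cycle. Hence $u_0$ lies on a $k$-cycle, which by the claim consists of steps only. But such a cycle alternates between $U$ and $W$, so its length is even. Thus $s$ is odd, and is therefore a unit.

If $k$ is even, then $(w_0,u_0,w_{2s},u_{2s},\dots,w_{ks})$ is a cycle of odd length $k+1$, since $ks=k$. Hence $v_0$ lies on a $(k+1)$-cycle. By the claim, this cycle cannot contain two spokes, so it lies within $V$. But $V$ induces a single cycle of length $2k$. Thus $k$ is odd. ∎

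Scaling so that $s=1$ gives $\Gamma\cong T_2(k,2,1)=\mathrm Y(k)$, and $k\ge3$ because $s\ne k$. In particular, the Type 2 graph of Lemma 5 is $\mathrm Y(k)$, which is therefore vertex-transitive. This proves Theorem 10.

## 6. Type 3

**Theorem 13.** *The graphs $T_3(k,r)$ are precisely the Möbius ladders of order $6k$ and, for odd $k$, the prisms of order $6k$. All of them are vertex-transitive.*

*Proof.* The edges $w_iu_i$, $u_iv_i$ and $v_iw_{i+r}$ form one cycle for each coset of $\langle r\rangle$. The remaining edges join each vertex $x$ to $z(x)$.

If $\langle r\rangle=\mathbb Z_{2k}$, there is a single cycle, on which $z$ is the half-turn, and the graph is a Möbius ladder. Otherwise, by connectedness, $\langle r\rangle$ has index 2 and does not contain $k$. Then $k$ is odd, $z$ interchanges two cycles of length $3k$, and the graph is a prism. The two cases occur for $r=1$ and, when $k$ is odd, for $r=2$. Prisms and Möbius ladders are clearly vertex-transitive. ∎

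## 7. Type 4

**Theorem 14.** *Up to isomorphism, the only vertex-transitive graph of Type 4 is $T_4(5,3,1)$, which is Tutte's 8-cage.*

*Proof.* Let $\Gamma=T_4(k,r,s)$ be vertex-transitive. The automorphism $\tau$ reverses both $(v_{-s},v_0,v_s)$ and $(w_{-r},w_0,w_r)$. In case (b) of Lemma 3, both $u_0v_0$ and $u_0w_0$ would therefore lie in the matching $M$. So case (a) holds, and $\Gamma$ is arc-transitive.

Now $\tau$ fixes the ends of the edge $u_0u_k$ and their four other neighbours. At each of these four vertices, it interchanges the two neighbours not on that edge. Some conjugate $\sigma$ of $\tau$ acts in the same way around the edge $u_0v_0$. In particular, $\sigma$ fixes $u_k$, $w_0$ and $v_s$, and interchanges
$$v_k\leftrightarrow w_k,\qquad w_r\leftrightarrow w_{-r},\qquad u_s\leftrightarrow v_{2s}.$$

If $r=\pm s$, then $\sigma$ sends the path $(u_s,w_s,w_0)$ to $(v_{2s},w_{-s},w_0)$. This is impossible, as no edge joins $V$ to $W$. So $r\neq\pm s$.

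The path $(u_s,u_{s+k},v_{s+k},v_k,u_k)$ is sent by $\sigma$ to a path $(v_{2s},x,y,w_k,u_k)$. Here $y=w_{k\pm r}$. The vertex $x$ has neighbours in both $V$ and $W$, so $x=u_{2s}$ and $y=w_{2s}$. This, and the same argument with $V$ and $W$ interchanged, give
$$2s=k\pm r,\qquad 2r=k\pm s,$$
with independent signs.

We may choose the sign of $r$ so that $r=2s+k$. Then $3s=k$ or $5s=k$. The first alternative gives $r=5s=-s$, which was excluded, so $5s=k$. Thus $\langle s\rangle$ contains $k$ and $r$, and we may scale so that $s=1$. Then $k$ divides 5 and $k\neq s$. Hence $k=5$ and $r=7=-3$, so $\Gamma\cong T_4(5,3,1)$.

It remains to identify this graph. It is bipartite, as one sees by giving $u_i$ the parity of $i$ and giving $v_i$ and $w_i$ the opposite parity. The sets $V$ and $W$ induce 10-cycles. Every other cycle consists of paths within $V$ or $W$, each with at least one edge, joined by passages through $U$. A passage either has length 2, joins $V$ to $W$ and preserves the index, or has length 3 and changes the index by 5.

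A cycle of length at most 6 would therefore have one of two forms. With one passage, of length 3, it would require $j=5$ or $3j=5$ in $\mathbb Z_{10}$ for some $j\in\{1,2,3\}$. With two passages, both of length 2, it would require $3=\pm1$. Neither is possible, so the girth is at least 8. By Tutte [6], the only cubic graph of order 30 and girth at least 8 is the 8-cage, and it is vertex-transitive. ∎

This completes the proof of Theorem 1.

## References

[1] I. Kovács, K. Kutnar, D. Marušič and S. Wilson, Classification of cubic symmetric tricirculants, *Electron. J. Combin.* **19**(2) (2012), #P24.

[2] T. Pisanski, A classification of cubic bicirculants, *Discrete Math.* **307** (2007), 567–578.

[3] P. Potočnik, P. Spiga and G. Verret, Cubic vertex-transitive graphs on up to 1280 vertices, *J. Symbolic Comput.* **50** (2013), 465–477.

[4] P. Potočnik and M. Toledo, Classification of cubic vertex-transitive tricirculants, *Ars Math. Contemp.* **18** (2020), 1–31. We follow the version arXiv:1812.04153.

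[5] P. Potočnik and M. Toledo, Finite cubic graphs admitting a cyclic group of automorphisms with at most three orbits on vertices, arXiv:2003.05186.

[6] W. T. Tutte, A family of cubical graphs, *Proc. Cambridge Philos. Soc.* **43** (1947), 459–474.
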